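# A short proof of Vodev's resolvent estimate for the magnetic Schrödinger operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Vodev's optimal high-frequency resolvent estimate for $-\Delta+ib\cdot\nabla+i\nabla\cdot b+V$ with large $L^\infty$ potentials. The proof tests the equation against one explicit function, obtained by solving a first-order linear ODE along rays. This replaces the Carleman estimate and the shift of Sobolev index used in the earlier proofs. The argument works under Vodev's original hypotheses in every dimension $n\ge2$.

## 1. Introduction

### The theorem

Let $b\in L^\infty(\mathbb R^n;\mathbb R^n)$ and $V\in L^\infty(\mathbb R^n;\mathbb R)$. The self-adjoint operator $G=-\Delta+ib\cdot\nabla+i\nabla\cdot b+V$ is defined by the Hermitian form
$$
\langle Gu,w\rangle=\int \nabla u\cdot\nabla\bar w+ib\cdot(\bar w\nabla u-u\nabla\bar w)+Vu\bar w,\qquad u,w\in H^1 .
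$$
For nonreal $z$, the map $G-z:H^1\to H^{-1}$ is invertible by the Lax–Milgram lemma, and its inverse extends the resolvent.

Write $x=r\omega$ with $r=|x|$, and put $\langle x\rangle=(1+r^2)^{1/2}$. Suppose that $b=b^L+b^S$ and $V=V^L+V^S$, where all four parts are real and $b^L,V^L$ are $C^1$ in $r$ on $[r_0,\infty)$ for some $r_0\ge1$. Assume that, for some $C,\delta>0$,
$$
|V^L|\le C,\qquad \partial_rV^L\le Cr^{-1-\delta},\qquad |b^L|+r|\partial_rb^L|\le Cr^{-\delta}\qquad(r\ge r_0),\tag{1}
$$
$$
|b^S|+|V^S|\le C\langle x\rangle^{-1-\delta}.\tag{2}
$$
No smallness or angular regularity is assumed, and the bound on $\partial_rV^L$ is one-sided.

**Theorem.** *Let $n\ge2$ and assume (1) and (2). For every $s>1/2$ there are $C,\lambda_0>0$ such that*
$$
\big\|\langle x\rangle^{-s}\partial^{\alpha_1}(G-\lambda^2\pm i\varepsilon)^{-1}\partial^{\alpha_2}\langle x\rangle^{-s}\big\|_{L^2\to L^2}\le C\lambda^{|\alpha_1|+|\alpha_2|-1}\tag{3}
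$$
*for $\lambda\ge\lambda_0$, $0<\varepsilon\le1$ and $|\alpha_1|,|\alpha_2|\le1$.*

### Earlier work

Erdoğan, Goldberg and Schlag [4] proved the estimate for short-range potentials with $b$ continuous. Cardoso, Cuevas and Vodev allowed long-range parts, assuming either radial continuity of $b^S$ [2] or boundedness of the divergences of $b^L$ and $b^S$ [3]. The theorem as stated is due to Vodev [9] for $n\ge3$.

Meroño, Potenciano-Machado and Salo [6] gave a positive commutator proof for $n\ge2$. They make the stronger assumption $|\nabla b^L|+|\nabla V^L|\le C\langle x\rangle^{-1-\delta}$, which they need for a density argument based on Friedrichs' lemma. For short-range potentials and $n\ge3$, Larraín-Hubach, Shapiro and Vodev [5] proved the estimate with any prescribed $\lambda_0>0$. We consider only high frequencies.

The main obstacle is that the rough term $\nabla\cdot(b^Su)$ lies only in $H^{-1}$. The proofs in [5, 6, 9] all meet it in three stages:

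1. Prove an $L^2$ Carleman estimate for an exponentially conjugated operator without the short-range terms, tracking the dependence on large parameters.
2. Shift this estimate from $L^2$ to $H^{-1}$. In [5, 9] this uses separate weighted bounds for an auxiliary resolvent of the conjugated operator.
3. Restore the short-range terms by perturbation and undo the conjugation.

### What is new

We replace these three stages by one computation with the quadratic form of the full operator.

Let $Q(u,w)=\operatorname{Re}\langle(G-\lambda^2)u,w\rangle$, and let $M$ be a radial first-order Morawetz multiplier. Testing against $Mu$ fails: $Q(u,Mu)$ contains second derivatives of $u$ multiplied by $b^S$, which cannot be differentiated. Instead, for a suitable weight $q>0$, we solve the radial ODE
$$
v+\lambda^{-2}qMv=u
$$
and test against $w=\lambda^{-1}Mv$. Since $u=v+\lambda^{-1}qw$, bilinearity gives
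$$
\lambda Q(u,w)=Q(v,Mv)+Q(qw,w).
$$
The first term is the usual Morawetz form. The second contains $\int q|\nabla w|^2$, which controls exactly the missing derivative. It also contains $-\int q|Mv|^2$, but this involves only first derivatives of $v$ and is absorbed by the Morawetz form.

No conjugated operator, auxiliary resolvent or Friedrichs lemma is needed, and no result from the cited papers is used. The proof also covers $n=2$ under the purely radial hypotheses (1), a case not included in the theorems of [5, 6, 9].

The other ingredients are known. The multiplier method goes back to Morawetz [7]; see also [8]. The bounded exponential factor in our multiplier is the one used in [6], and it plays the role of the Carleman weight in [9]. The treatment of $\varepsilon$ is standard. The test function is a Yosida-type regularization of $Mu$, with the regularization parameter held at $\lambda^{-2}$. The positive term it creates is analogous to streamline diffusion in numerical analysis [1].

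## 2. Notation

Decreasing $s$ strengthens (3), and decreasing $\delta$ weakens the hypotheses. We may therefore assume $2s=1+\delta<2$. Put
$$
p=\langle x\rangle^{-2s}=\langle x\rangle^{-1-\delta}.
$$
Throughout, $\lambda\ge1$, and constants $C$ depend only on $n$, $s$ and the potentials.

Multiply $b^L$ and $V^L$ by a smooth radial cutoff that vanishes for $r\le r_0+1$ and equals $1$ for $r\ge r_0+2$. Move the remainders into $b^S$ and $V^S$. Then $b^L$ and $V^L$ are $C^1$ on every ray, and for some $B\ge1$ we have, on all of $\mathbb R^n$,
$$
|b^S|\le Bp,\qquad |V^S|+|\partial_rb^L|+\langle x\rangle^{-1}|b^L|\le Cp,\qquad |V^L|\le C,\qquad \partial_rV^L\le Cp.\tag{4}
$$

Define the pointwise quantity $[u]$ and the norm $N(u)$ by
$$
[u]^2=|\nabla u|^2+\lambda^2|u|^2,\qquad N(u)^2=\int p\,[u]^2 .
$$
Lower-order terms will be small because
$$
|u|\,|\nabla u|+|u|^2\le 2\lambda^{-1}[u]^2.\tag{5}
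$$

We have $Q(u,w)=\int\ell(u,w)$, where $\ell$ is the symmetric, real-bilinear expression
$$
\ell(u,w)=\operatorname{Re}(\nabla u\cdot\nabla\bar w)-b\cdot\operatorname{Im}(\bar w\nabla u+\bar u\nabla w)+(V-\lambda^2)\operatorname{Re}(u\bar w).
$$
Let $\ell^L$ be the same expression with $b^L,V^L$ in place of $b,V$. For a smooth real function $\phi$, both $\ell$ and $\ell^L$ satisfy the product rule
$$
\ell(u,\phi u)=\phi\,\ell(u,u)+\nabla\phi\cdot\operatorname{Re}(\bar u\nabla u).\tag{6}
$$

Finally, $\mathcal S_0$ denotes the space of Schwartz functions that vanish near the origin.

## 3. The multiplier

Set $K=1+4B^2$ and $\nu=x/\langle x\rangle$, and define
$$
m=\exp\Big(-\frac K\delta\langle x\rangle^{-\delta}\Big),\qquad X=m\nu,\qquad q=\frac{B^2p}{m},
$$
$$
M=2X\cdot\nabla+a,\qquad a=\operatorname{div}X-mp .
$$
None of these depends on $\lambda$. We have $e^{-K/\delta}\le m\le1$ and $\nabla m=Kmp\,\nu$. Hence the Jacobian of $X$ is the symmetric matrix
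$$
X'=m\langle x\rangle^{-1}(I-\nu\otimes\nu)+Kmp\,\nu\otimes\nu .
$$
Since $I-\nu\otimes\nu\ge0$ and $\langle x\rangle^{-1}\ge p$,
$$
X'\ \ge\ mp\,I+(K-1)mp\,\nu\otimes\nu\ =\ mp\,I+4q\,X\otimes X.\tag{7}
$$
The same formulas, together with $\langle x\rangle^{-2}\le p$, show that $a$ is radial and that
$$
|X|\le1,\qquad |X'|+|a|\le C\langle x\rangle^{-1},\qquad |\nabla a|+q+|\nabla q|\le Cp.\tag{8}
$$

**Lemma 1 (Morawetz inequality).** *For $v\in\mathcal S_0$,*
$$
\int\ell^L(v,Mv)\ \ge\ \int\big(mp\,[v]^2+2q|Mv|^2\big)-C\lambda^{-1}N(v)^2 .
$$

*Proof.* Write $\partial_X=X\cdot\nabla=|X|\partial_r$ and $J=\operatorname{Im}(\bar v\nabla v)$, and let
$$
\Lambda=\ell^L(v,v)=|\nabla v|^2-2b^L\cdot J+(V^L-\lambda^2)|v|^2 .
$$
Differentiating $\Lambda$ along rays and using $\nabla\partial_Xv=\partial_X\nabla v+X'\nabla v$, we find
$$
2\ell^L(v,\partial_Xv)=\partial_X\Lambda+2X'\nabla v\cdot\nabla\bar v+2(\partial_Xb^L-X'b^L)\cdot J-(\partial_XV^L)|v|^2 .
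$$
By (6),
$$
\ell^L(v,av)=(\operatorname{div}X)\Lambda-mp\,\Lambda+\nabla a\cdot\operatorname{Re}(\bar v\nabla v).
$$
The sum of these two identities is
$$
\ell^L(v,Mv)=r^{1-n}\partial_r\big(r^{n-1}|X|\Lambda\big)+2X'\nabla v\cdot\nabla\bar v+mp\big(\lambda^2|v|^2-|\nabla v|^2\big)+E,
$$
where
$$
E=2(\partial_Xb^L-X'b^L+mp\,b^L)\cdot J-(\partial_XV^L+mp\,V^L)|v|^2+\nabla a\cdot\operatorname{Re}(\bar v\nabla v).
$$

By (4), (5) and (8), we have $E\ge-C\lambda^{-1}p[v]^2$. Only the upper bound on $\partial_rV^L$ is needed here. By (7), and then by $2\partial_Xv=Mv-av$ and (5),
$$
2X'\nabla v\cdot\nabla\bar v\ \ge\ 2mp|\nabla v|^2+2q|2\partial_Xv|^2\ \ge\ 2mp|\nabla v|^2+2q|Mv|^2-C\lambda^{-1}p[v]^2 .
$$
Therefore
$$
\ell^L(v,Mv)\ \ge\ r^{1-n}\partial_r\big(r^{n-1}|X|\Lambda\big)+mp\,[v]^2+2q|Mv|^2-C\lambda^{-1}p[v]^2 .
$$
Integrate against $r^{n-1}dr$ along each ray. The first term on the right contributes zero, because $\Lambda$ is $C^1$ on the ray, vanishes near $r=0$ and decays rapidly. Integrating over $\omega$ proves the lemma. ∎

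## 4. The test function

**Lemma 2.** *For all sufficiently large $\lambda$ and every $u\in C_c^\infty(\mathbb R^n\setminus\{0\})$, there is $w\in\mathcal S_0$ such that*
$$
N(u)^2+N(w)^2\le C\lambda\,Q(u,w)\tag{9}
$$
*and, pointwise,*
$$
\lambda|w|\le C\big([u]+p[w]\big).\tag{10}
$$

*Proof.* On each ray, the equation $v+\lambda^{-2}qMv=u$ reads
$$
\kappa(r)\,\partial_rv+\gamma(r)\,v=u,\qquad \kappa=2B^2\lambda^{-2}r\langle r\rangle^{-2-\delta},\qquad \gamma=1+\lambda^{-2}qa .
$$
It has the solution
$$
v(r\omega)=\int_0^re^{S(t)-S(r)}\,u(t\omega)\,\frac{dt}{\kappa(t)},\qquad S(r)=\int_1^r\frac{\gamma(t)}{\kappa(t)}\,dt .
$$
This function is smooth and vanishes near the origin. For large $r$ it equals $e^{-S(r)}$ times a smooth function of $\omega$. When $\lambda$ is large we have $S'\ge1$, and every derivative of $S$ grows at most polynomially at infinity. Hence $v\in\mathcal S_0$. No quantitative bound on this solution is needed.

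Put $w=\lambda^{-1}Mv\in\mathcal S_0$. Then $u=v+\lambda^{-1}qw$, so
$$
\lambda\,\ell(u,w)=\ell^L(v,Mv)+\ell(qw,w)+\lambda(\ell-\ell^L)(v,w).\tag{11}
$$
We bound the three terms in turn. Since $Mv=\lambda w$, Lemma 1 gives
$$
\int\ell^L(v,Mv)\ \ge\ \int\big(mp\,[v]^2+2q\lambda^2|w|^2\big)-C\lambda^{-1}N(v)^2 .
$$
By (5), (6), (8) and the boundedness of $b$ and $V$,
$$
\int\ell(qw,w)\ \ge\ \int q\big(|\nabla w|^2-\lambda^2|w|^2\big)-C\lambda^{-1}N(w)^2 .
$$
The main terms in these two bounds add up to $\int\big(mp[v]^2+q[w]^2\big)$. For the third term we use (4), the Cauchy–Schwarz inequality and the identity $(Bp)^2=mp\cdot q$:
$$
\begin{aligned}
\lambda\,|(\ell-\ell^L)(v,w)|&\le Bp\,\lambda\big(|w||\nabla v|+|v||\nabla w|\big)+Cp\,\lambda|v||w|\\
&\le Bp\,[v][w]+C\lambda^{-1}p\,[v][w]\\
&\le\tfrac12\big(mp\,[v]^2+q[w]^2\big)+C\lambda^{-1}p\,[v][w].
\end{aligned}
$$
Integrating (11) therefore gives
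$$
\lambda Q(u,w)\ \ge\ \frac12\int\big(mp\,[v]^2+q[w]^2\big)-C\lambda^{-1}\big(N(v)^2+N(w)^2\big).
$$
Since $m\ge e^{-K/\delta}$ and $q\ge p$, it follows for large $\lambda$ that
$$
N(v)^2+N(w)^2\le C\lambda Q(u,w).
$$

Finally, $[u-v]=\lambda^{-1}[qw]\le Cp[w]$ by (8). This gives $N(u)\le N(v)+CN(w)$, which proves (9). It also gives $\lambda|w|=|Mv|\le C[v]\le C([u]+p[w])$, which is (10). ∎

## 5. Proof of the theorem

Let $z=\lambda^2\mp i\varepsilon$. For $g\in H^{-1}$ put
$$
N^*(g)=\sup\{|\langle g,\varphi\rangle|:\ \varphi\in H^1,\ N(\varphi)\le1\}\in[0,\infty].
$$
It suffices to show that, for large $\lambda$ and $0<\varepsilon\le1$,
$$
N(u)\le C\lambda\,N^*\big((G-z)u\big)\qquad\text{for all }u\in H^1.\tag{12}
$$
Indeed, for $|\alpha|\le1$ we have $\|\langle x\rangle^{-s}\partial^\alpha\varphi\|_{L^2}\le\lambda^{|\alpha|-1}N(\varphi)$. So if $f\in L^2$ and $g=\partial^{\alpha_2}(\langle x\rangle^{-s}f)$, then $N^*(g)\le\lambda^{|\alpha_2|-1}\|f\|_{L^2}$. Applying (12) to $u=(G-z)^{-1}g$ gives
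$$
\|\langle x\rangle^{-s}\partial^{\alpha_1}u\|_{L^2}\le\lambda^{|\alpha_1|-1}N(u)\le C\lambda^{|\alpha_1|+|\alpha_2|-1}\|f\|_{L^2},
$$
which is (3).

**Proof of (12) for $u\in C_c^\infty(\mathbb R^n\setminus\{0\})$.** Let $g=(G-z)u$. The imaginary and real parts of $\langle g,u\rangle$ give, respectively,
$$
\varepsilon\|u\|_{L^2}^2\le|\langle g,u\rangle|,\qquad \|\nabla u\|_{L^2}^2\le2|\langle g,u\rangle|+C\lambda^2\|u\|_{L^2}^2 .
$$
Hence $\varepsilon\int[u]^2\le C\lambda^2|\langle g,u\rangle|$.

Take $w$ from Lemma 2 and put $D^2=N(u)^2+N(w)^2$. By (10) and $|u|\le\lambda^{-1}[u]$,
$$
\varepsilon\lambda\int|u||w|\le C\varepsilon\lambda^{-1}\int\big([u]^2+p[u][w]\big)\le C\lambda|\langle g,u\rangle|+C\lambda^{-1}D^2 .
$$
Since $Q(u,w)\le|\langle g,w\rangle|+\varepsilon\int|u||w|$, inequality (9) yields
$$
D^2\le C\lambda\big(|\langle g,w\rangle|+|\langle g,u\rangle|\big)+C\lambda^{-1}D^2\le C\lambda N^*(g)\,D+C\lambda^{-1}D^2 .
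$$
For large $\lambda$ the last term is absorbed, and (12) follows.

**Extension to $H^1$.** Fix $\lambda$ and $\varepsilon$. On functions supported in a fixed ball, both sides of (12) are continuous in the $H^1$ norm. For $n\ge2$, the space $C_c^\infty(\mathbb R^n\setminus\{0\})$ is dense in $H^1$. Multiplying the approximants by a fixed cutoff, we obtain (12) for every compactly supported $u\in H^1$.

For general $u\in H^1$, let $g=(G-z)u$ and $\chi_R=\chi(\cdot/R)$, where $R\ge1$ and $\chi\in C_c^\infty(\mathbb R^n;\mathbb R)$ equals $1$ near $0$. Then
$$
\langle(G-z)(\chi_Ru),\varphi\rangle=\langle g,\chi_R\varphi\rangle+\int\nabla\chi_R\cdot\big(u\nabla\bar\varphi-\bar\varphi\nabla u+2ib\,u\bar\varphi\big).
$$
We have $N(\chi_R\varphi)\le CN(\varphi)$ and $|\nabla\chi_R|\le CR^{s-1}p^{1/2}$. Applying (12) to $\chi_Ru$ thus gives
$$
N(\chi_Ru)\le C\lambda\big(N^*(g)+R^{s-1}\|u\|_{H^1}\big).
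$$
Since $s<1$, letting $R\to\infty$ proves (12), and hence the theorem. ∎
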